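\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Non-quasiconvex subgroups with prescribed distortion]{Non-quasiconvex subgroups of hyperbolic right-angled Coxeter groups with prescribed distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every distortion function of a finitely generated subgroup of a hyperbolic group is the distortion function of a subgroup of a $2$-dimensional hyperbolic right-angled Coxeter group (RACG for short). The proof uses a Rips construction inside such groups in which conjugation expands the kernel at an arbitrarily small exponential rate. We also show that a single explicit $2$-dimensional hyperbolic RACG, with $84$ generators, realizes all of these functions up to a power. It has unsolvable membership problem, and quasiconvexity of its subgroups is undecidable. The same holds for every sufficiently dense bipartite defining graph without $4$-cycles.
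\end{abstract}

\section{Introduction}

Let $H$ be a finitely generated subgroup of a finitely generated group $G$, and fix word metrics on both. The \emph{distortion} of $H$ is the function
\[\Dist_H^G(n)=\max\{\,|h|_H \ :\ h\in H,\ |h|_G\le n\,\}.\]
We write $f\preceq g$ if $f(n)\le Cg(Cn+C)+Cn+C$ for some $C$ and all $n$, and $f\simeq g$ if $f\preceq g\preceq f$. The subgroup $H$ is \emph{quasiconvex} if geodesics of $G$ with endpoints in $H$ stay uniformly close to $H$. When $G$ is hyperbolic this happens exactly when the distortion is linear, so distortion measures how badly quasiconvexity fails.

The \emph{right-angled Coxeter group} (RACG) $W_\G$ of a finite simplicial graph $\G$ is generated by the vertices of $\G$, subject to the relations that each vertex has order two and that adjacent vertices commute. Quasiconvexity in $W_\G$ refers to these generators. We call $W_\G$ \emph{$2$-dimensional} if $\G$ has no $3$-cycles.

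Dani and Levcovitz \cite{DL} transfer non-quasiconvex subgroups from arbitrary RACGs to hyperbolic ones. Starting from a finitely generated non-quasiconvex $H<W_\G$, they produce infinitely many $2$-dimensional hyperbolic RACGs $W_\Delta$, each with a finitely generated non-quasiconvex subgroup that is torsion-free, or non-normal, whenever $H$ is. Their target group depends on $\G$, and their theorem does not estimate distortion. In this article we address both points, and we allow any hyperbolic group as input.

\begin{introtheorem}[Corollary~\ref{cor:exact} and Theorem~\ref{thm:universal}]
Let $G$ be a hyperbolic group or a RACG, and let $H<G$ be finitely generated and non-quasiconvex.
\begin{enumerate}
\item There are infinitely many $2$-dimensional hyperbolic RACGs $W_\Delta$, depending only on $G$, each having a torsion-free subgroup $K$ of index $128$ and a surjection $\phi\colon K\to G$ with finitely generated kernel. The subgroup $\overline H=\phi^{-1}(H)$ is finitely generated and non-quasiconvex, it is not normal if $H$ is not, and $\Dist_H^G\preceq \Dist_{\overline H}^{W_\Delta}$. If $G$ is hyperbolic, then
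\[\Dist_{\overline H}^{W_\Delta}\simeq \Dist_H^G .\]
\item There is a $2$-dimensional hyperbolic RACG $W$ with $84$ generators, independent of $G$ and $H$, that contains a finitely generated, torsion-free, non-normal, non-quasiconvex subgroup $\widehat H$ with $\Dist_H^G\preceq\Dist_{\widehat H}^W$. The membership problems of $H$ and $\widehat H$ are Turing equivalent. If $G$ is hyperbolic, then for some $C$,
\[\Dist_H^G\preceq\Dist_{\widehat H}^W\preceq(\Dist_H^G)^C .\]
\end{enumerate}
\end{introtheorem}

Part (1) needs no growth or regularity hypothesis. It shows that \emph{the distortion functions of finitely generated subgroups of $2$-dimensional hyperbolic RACGs are exactly those of finitely generated subgroups of arbitrary hyperbolic groups}.

Our graphs $\Delta$ are $\G$-partite in the sense of \cite{DL}, for auxiliary graphs $\G$. We do not use completions. For (1), we let $W_\Delta$ act on finitely many copies of $G$ and show that loops can be pushed into the fiber over the identity, at a cost bounded by an \emph{absolute} constant. Applying this with a very large generating set of $G$ makes the cost per original generator as close to $1$ as we like. The total cost of running Dehn's algorithm is then linear. For (2), we take $\G=K_{3,3}$ and pull back fiber products from $W_\G$, which is virtually a product of two free groups.

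We briefly review related work. Rips \cite{Rips} wrote every finitely presented group as a quotient of a small cancellation group by a finitely generated normal subgroup. Haglund and Wise \cite{HW} gave a version for special groups; these embed in RACGs, but the RACGs so obtained need not be hyperbolic. The closest results on distortion are due to Dani and Riley. In \cite{DR1} they realize the iterated exponentials $\exp^k(n^{p/q})$, $p>q$, by free subgroups of hyperbolic groups. In \cite{DR2} they bound the distortion of a Rips kernel above and below by exponentials, with different bases, of filling functions of the quotient. They deduce that $2^{T(n)^3}$ occurs whenever $T(n)\ge n$ is the time function of a Turing machine and $T^3$ is superadditive. In both articles the ambient group is built for the function at hand. For the non-hyperbolic group $F_2\times F_2$, Olshanskii and Sapir \cite{OS} used the fiber products of Mihailova \cite{Mih} to identify distortion functions with Dehn functions. This is our model for~(2).

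Several other ideas are borrowed. Pushing paths through connected links comes from Bestvina--Brady Morse theory \cite{BB}, which was applied to RACGs in \cite{JNW}. The norm in Theorem~\ref{thm:rips} is the usual adapted norm for a joint spectral radius. The weights in Lemma~\ref{lem:dehn} are in the spirit of those used by Dahlhaus and Warmuth \cite{DW} for growing context-sensitive grammars.

\subsection{Applications}
If $f=\Dist_H^G$ satisfies $f^2\preceq f$, then the two bounds in (2) agree. So the single group $W$ realizes all the functions of \cite{DR1,DR2} mentioned above (Corollary~\ref{cor:regular}). It also has a finitely generated subgroup with unsolvable membership problem, and no algorithm decides whether a finite subset of $W$ generates a quasiconvex subgroup (Corollary~\ref{cor:decision}).

Part (2) does not require a specially designed graph. It holds for \emph{every} bipartite graph without $4$-cycles that has $n$ vertices and at least $C_0\,n\log n$ edges, where $C_0$ is an absolute constant (Corollary~\ref{cor:dense}).

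We do not know whether the factor $\log n$ can be removed, or whether one hyperbolic group realizes all distortion functions without the power in (2). We make no claim that our subgroups are finitely presented.

\section{Background}\label{sec:background}

Throughout, $C$ denotes a large constant which depends on the groups and generating sets involved, and which may change from line to line.

\subsection{Right-angled Coxeter groups}
We refer to \cite{Davis} for the following facts. The group $W_\Delta$ is hyperbolic if and only if $\Delta$ has no induced $4$-cycle. Every finite subgroup is conjugate into the subgroup generated by a clique. An induced subgraph $\Delta'$ generates a retract isomorphic to $W_{\Delta'}$. Finally, a word of length $n$ representing the identity can be reduced to the empty word by $O(n^2)$ commutations and cancellations of adjacent letters.

Suppose that $W_\Delta$ acts on the right on a set $Z$. A word $c_1\cdots c_n$ in $V(\Delta)$ and a point $z$ determine a \emph{path} $z,zc_1,zc_1c_2,\dots$ with that \emph{label}. Two paths starting at the same point are \emph{homotopic} if their labels are equal in $W_\Delta$.

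\begin{lemma}\label{lem:detour}
Let $c_0,\dots,c_n$ be an edge path in $\Delta$. Then the path $zc_0,\ z,\ zc_n$ is homotopic to the path
$zc_0,\ zc_0c_1,\ zc_1,\ zc_1c_2,\ \dots,\ zc_n$ of length $2n$.
\end{lemma}
\begin{proof}
In $W_\Delta$ we have $c_0c_n=(c_1c_0)(c_2c_1)\cdots(c_nc_{n-1})$.
\end{proof}

\subsection{Subgroups of hyperbolic groups}
We record three standard kinds of estimate. Let $G$ be a group whose Cayley graph has $\delta$-slim triangles, where $\delta\ge1$.

\begin{lemma}\label{lem:normal}
Suppose that $H<G$ has infinite index and contains a non-trivial, torsion-free, normal subgroup $N$ of $G$. Then $H$ is not quasiconvex.
\end{lemma}
\begin{proof}
Take $1\ne\nu\in N$. The powers of $\nu$ form a quasigeodesic. Hence there is $E$ such that, for every $g\in G$ and all large $j$, a geodesic from $g\nu^{-j}g^{-1}$ to $g\nu^jg^{-1}$ passes within $E$ of $g$. Its endpoints lie in $H$. If $H$ were quasiconvex, all of $G$ would lie in a bounded neighborhood of $H$.
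\end{proof}

Now let $H<G$ be generated by a finite symmetric set $T$ of elements of length at most $c$, where $c\ge1$. Put $\rho(L)=\delta\log_2(cL)+c+1$. By \cite[III.H.1.6]{BH}:
\begin{equation}\label{eq:log}
\begin{minipage}{0.85\textwidth}
if $t_1,\dots,t_L\in T$, then every point on a geodesic from $1$ to $t_1\cdots t_L$ is within $\rho(L)$ of some partial product $t_1\cdots t_k$, $0\le k\le L$.
\end{minipage}
\end{equation}

Kapovich, following Gromov, proved that subexponential distortion implies quasiconvexity \cite[Proposition~2.6]{Kap}. We need a version that holds at every scale.

\begin{lemma}\label{lem:gap}
If $H$ is not quasiconvex, then $2^n\preceq\Dist_H^G(n)$.
\end{lemma}
\begin{proof}
Fix $n\ge c$ and put $\rho=\rho(\Dist_H^G(n))$. It is enough to show that $n<4\rho+16\delta+2$, so suppose otherwise. By \eqref{eq:log}, geodesics of length at most $n$ with endpoints in $H$ lie within $\rho$ of $H$. We show that \emph{every} geodesic $\gamma$ with endpoints in $H$ lies within $\rho+2\delta$ of $H$, which is a contradiction.

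We induct on the distance in $H$ between the endpoints. The case of distance at most $1$ is clear. Otherwise, the inductive hypothesis and slimness show that $\gamma$ lies within $E=\rho+3\delta$ of $H$. Given $x\in\gamma$, move a distance $E+2\delta+1$ along $\gamma$ in each direction, stopping early at an endpoint, to reach points $y$ and $z$. Choose $y',z'\in H$ within $E$ of $y$ and $z$, taking $y'=y$ or $z'=z$ at an endpoint. Then $d(y',z')\le 4E+4\delta+2\le n$.

The point $x$ is within $2\delta$ of $[y,y']\cup[y',z']\cup[z',z]$. Each of $[y,y']$ and $[z',z]$ is either a single point of $[y',z']$ or is more than $2\delta$ from $x$. Thus $x$ is within $2\delta$ of $[y',z']$, and so within $\rho+2\delta$ of $H$.
\end{proof}

A \emph{bracketing} of a product $t_1\cdots t_L$ is a way of cutting it recursively into two subproducts until single factors remain. Its \emph{width} is the largest length in $G$ of a subproduct that occurs. The next lemma is the logarithmic analogue of the triangulations of Muller and Schupp \cite{MS}.

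\begin{lemma}\label{lem:bracket}
Any product $h=t_1\cdots t_L$ of elements of $T$ has a bracketing of width at most $s=\max\{|h|_G,\ 2\rho(L)+c+1\}$.
\end{lemma}
\begin{proof}
Put $g_i=t_1\cdots t_i$, and suppose that $j>i+1$ and $d(g_i,g_j)\le s$. We need $i<k<j$ with $d(g_i,g_k)\le s$ and $d(g_k,g_j)\le s$. If $d(g_i,g_j)\le s-c$, take $k=i+1$. Otherwise, use \eqref{eq:log} to choose $i\le k\le j$ with $g_k$ within $\rho(L)$ of the midpoint of $[g_i,g_j]$. Both distances are at most $s/2+\rho(L)\le s$, and $k\ne i,j$ because $(s-c)/2>\rho(L)$.
\end{proof}

\section{$\G$-partite graphs}\label{sec:partite}

Following \cite{DL}, a finite graph $\Delta$ is \emph{$\G$-partite} if its vertices are partitioned into non-empty independent sets $A_s$, one for each $s\in V(\G)$, so that the subgraph induced by $A_s\cup A_t$ is connected when $s$ and $t$ are adjacent and has no edges when they are not. For adjacent $s$ and $t$, we call this subgraph a \emph{connector}. Sending every element of $A_s$ to $s$ defines a surjection $W_\Delta\to W_\G$.

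The connectors built in \cite{DL} are long paths or cycles. We need connectors whose diameter is bounded independently of $\G$.

\begin{thm}\label{thm:partite}
For every finite bipartite graph $\G$ there are infinitely many $\G$-partite graphs $\Delta$ with no $3$-cycles and no $4$-cycles, in which each $A_s$ has at least two elements and each connector has diameter at most $12$.
\end{thm}
\begin{proof}
Let $p$ be a prime and $\ell=\lceil\sqrt p\,\rceil$. For all large $p$ there are disjoint sets $I_s\subset\mathbb F_p$, $s\in V(\G)$, each consisting of $\ell+1$ consecutive residues. For $s$ on the first side of $\G$, let $A_s$ be the set of points $(x,y)\in\mathbb F_p^2$ with $x\in I_s$. For $t$ on the second side, let $A_t$ be the set of lines with slope in $I_t$. When $s$ and $t$ are adjacent, join each point of $A_s$ to the lines of $A_t$ that contain it. The resulting graph is bipartite, and it has no $4$-cycles because two points lie on only one line.

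Fix adjacent $s$ and $t$, and let $x_0$ be the first element of $I_s$. Starting at $(x_0,y)$, follow a line of slope $m\in I_t$ to the point with first coordinate $x\in I_s$, and return along a line of slope $m'\in I_t$. This path of length $4$ in the connector ends at
\begin{equation}\label{eq:shift}
\big(x_0,\ y+(x-x_0)(m-m')\big).
\end{equation}
Every residue has the form $\ell\alpha+\beta$ with $0\le\alpha,\beta\le\ell$. So any two points with first coordinate $x_0$ are at distance at most $8$. Every vertex of the connector is within distance $2$ of such a point.
\end{proof}

\begin{example}\label{ex:84}
Let $\G=K_{3,3}$ and $p=7$, and use the sets $\{0,1\},\{2,3\},\{4,5\}$ on each side of $\G$ in the construction above. The shift in \eqref{eq:shift} can be taken to be $1$, so the connectors are connected. We obtain a $6$-regular $K_{3,3}$-partite graph on $84$ vertices with no $3$-cycles or $4$-cycles. Its RACG is the group $W$ of the Main Theorem.
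\end{example}

\section{Main construction}\label{sec:main}

This section is devoted to the following Rips construction. Given elements $\tilde y$ indexed by $y\in Y$, and a word $u$ in $Y^{\pm1}$, we write $\tilde u$ for the element obtained by replacing each letter $y^{\pm1}$ with $\tilde y^{\pm1}$.

\begin{thm}\label{thm:rips}
Let $Q$ be a finitely presented group with finite generating set $Y$, and let $\mu>1$. There are infinitely many $2$-dimensional hyperbolic RACGs $W_\Delta$, each with a torsion-free subgroup $K$ of index $128$ and an exact sequence
\[1\to N\to K\xrightarrow{\ \phi\ }Q\to1\]
in which $N$ is non-trivial and generated by a finite set $S$. Moreover, there are lifts $\tilde y\in K$ of the elements $y\in Y$, and a function $\|\cdot\|$ on $N$, such that for all $\nu,\nu'\in N$,
\[|\nu|_S\le\|\nu\|\le C|\nu|_S,\qquad \|\nu\nu'\|\le\|\nu\|+\|\nu'\|,\qquad \|\tilde y^{\pm1}\nu\tilde y^{\mp1}\|\le\mu\|\nu\| .\]
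\end{thm}

We first define the groups. Let $X\subset Q$ be a finite symmetric set containing $1$, such that $Q$ is presented by the generators $X$ and the relations $xx'=x''$ that hold among them. Every ball of sufficiently large radius has this property.

Put $J=\{1,\dots,32\}$. For distinct $i,j\in J$ and $x\in X$, the \emph{swap} $[i,j;x]$ is the permutation of $Q\times J$ that exchanges $(q,i)$ with $(qx,j)$ for every $q\in Q$ and fixes all other points. It is \emph{short} if $x=1$. Let $\mathcal I$ be the finite set of products of four swaps, on disjoint pairs of indices, at least two of which are short. The \emph{support} of a product of swaps on disjoint pairs is the set of indices involved. Elements of $\mathcal I$ are involutions. We let them act on the right, and they commute with the left action of $Q$.

Let $\G$ be the bipartite graph on $\mathcal I\times\{1,2\}$ in which $(a,1)$ is adjacent to $(b,2)$ when $a$ and $b$ commute. Then $W_\G$ acts on
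\[Z=Q\times J\times(\Z/2)^2,\]
where $(a,\epsilon)$ acts by $a$ on $Q\times J$ and changes the $\epsilon$th coordinate of $(\Z/2)^2$. Let $\Delta$ be any of the $\G$-partite graphs given by Theorem~\ref{thm:partite}, and let $W_\Delta$ act on $Z$ through $W_\G$.

For $\sigma\subset Q$ put $Z_\sigma=\sigma\times J\times(\Z/2)^2$, and write $Z_q$ for $Z_{\{q\}}$. We call $\sigma$ \emph{small} if $|\sigma|\le3$ and $q^{-1}q'\in X$ for all $q,q'\in\sigma$. The choice of $\G$ is explained by the next lemma.

\begin{lemma}\label{lem:link}
Let $q$ and $q_0$ be distinct elements of a small set $\sigma$, and let $z\in Z_q$. Suppose that $s,s'\in V(\G)$ satisfy $zs,zs'\in Z_\sigma$. Then there is an edge path $s=s_0,\dots,s_r=s'$ in $\G$, with $1\le r\le7$, such that
\[zs_t\in Z_{q_0}\quad(0<t<r)\qquad\text{and}\qquad zs_ts_{t+1}\in Z_{q_0}\quad(0\le t<r).\]
\end{lemma}
\begin{proof}
Let $o=(q,i)$ be the image of $z$ in $Q\times J$, and put $x=q^{-1}q_0$. Call $a\in\mathcal I$ \emph{admissible} if $oa\in\sigma\times J$. A \emph{successor} of such an $a$ is an element $b\in\mathcal I$ that commutes with $a$ and satisfies $ob,oab\in\{q_0\}\times J$. Successors are again admissible.

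Let $a$ be admissible, and let $\tau$ be a product of two disjoint short swaps whose support misses $\supp(a)\cup\{i\}$. We construct a successor of $a$ that has $\tau$ as a factor.

\smallskip\noindent
(a) Suppose that $i\in\supp(a)$, and write $oa=(q',j)$. Choose a short swap $[k,l;1]$ of $a$ that does not involve $i$, and hence does not involve $j$. Put
\[b=[i,k;x]\,[j,l;(q')^{-1}q_0]\,\tau .\]
For each $g\in Q$, the elements $a$ and $b$ act on the ordered quadruple
\[(gq,i),\quad (gq',j),\quad (gq_0,k),\quad (gq_0,l)\]
as $(12)(34)$ and $(13)(24)$ respectively. Their supports are otherwise disjoint, so they commute. Also $ob=(q_0,k)$ and $oab=(q_0,l)$.

\smallskip\noindent
(b) Suppose that $i\notin\supp(a)$. Choose three further indices $k,l,l'$, and put $b=[i,k;x]\,[l,l';1]\,\tau$. Then $a$ and $b$ have disjoint supports, and $ob=oab=(q_0,k)$.

\smallskip
Now suppose that $s=(a,\epsilon)$ and $s'=(a',\epsilon)$ lie on the same side of $\G$. The set $\supp(a)\cup\supp(a')\cup\{i\}$ has at most $17$ elements. Outside it we choose three products
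\[\tau_t=[k_t,l_t;1]\,[k'_t,l'_t;1],\qquad t=1,2,3,\]
with disjoint supports. Three more indices remain, which we reserve for use in (b). Let $a_1$ be a successor of $a$ built from $\tau_1$, and write $oa_1=(q_0,j_1)$. Applying (a) twice, with the short swaps $[k_1,l_1;1]$ and $[k_2,l_2;1]$, we get a successor $a_2$ of $a_1$ and a successor $a_3$ of $a_2$:
\[a_2=[i,k_1;x]\,[j_1,l_1;1]\,\tau_2,\qquad a_3=[i,k_2;x]\,[k_1,l_2;1]\,\tau_3 .\]
The element $a_3$ does not depend on $a$. So the same procedure, started at $a'$, gives a sequence $a',a_1',a_2',a_3$. Placing $a,a_1,a_2,a_3,a_2',a_1',a'$ alternately on the two sides of $\G$ gives the required path, with $r=6$.

If $s$ and $s'$ lie on different sides, we first move from $s$ to a successor on the other side. This gives $r=7$.
\end{proof}

\begin{lemma}\label{lem:push}
Let $\sigma$ be small and let $q_0\in\sigma$. Any path of length $\ell$ in $Z_\sigma$ with both endpoints in $Z_{q_0}$ is homotopic to a path in $Z_{q_0}$ of length at most $84^{256}\ell$.
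\end{lemma}
\begin{proof}
Let $z$ be a point of the path outside $Z_{q_0}$, and consider a subpath $zc,z,zc'$, where $c\in A_s$ and $c'\in A_{s'}$. Take the edge path $s_0,\dots,s_r$ given by Lemma~\ref{lem:link}. Crossing the corresponding connectors in turn, we join $c$ to $c'$ in $\Delta$ by an edge path of length at most $12r\le84$. Lemma~\ref{lem:detour} now replaces the subpath by one of length at most $168$ that visits only $zc$, $zc'$ and points of $Z_{q_0}$.

No generator fixes a point of $Z$, so different passages through $z$ share no edge, and we can replace them all at once. This removes $z$, introduces no new point outside $Z_{q_0}$, and multiplies the length by at most $84$. There are at most $256$ points to remove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rips}]
Put $\Lambda=15\cdot84^{256}$. Note that $\Lambda$ does not depend on $X$. We take $X$ to be the ball of radius $R$ with respect to $Y$, where $R$ is large enough that $X$ has the property required above and $\mu^R\ge\Lambda$.

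Let $z_0=(1,1,0)\in Z$. Using only short swaps, one can join any two points of a set $Z_q$ by a path in $Z_q$ of length at most $3$: one step changes the index, and at most two more correct the last factor. In particular, $W_\Delta$ is transitive on $J\times(\Z/2)^2$, so the stabilizer $K$ of $(1,0)$ has index $128$. Every clique subgroup acts freely on $(\Z/2)^2$, so $K$ is torsion-free.

The formula $z_0g=\phi(g)z_0$ defines a homomorphism $\phi\colon K\to Q$. Its kernel $N$ is non-trivial, since it contains $cc'$ for distinct $c,c'$ in a common $A_s$. Let $S\subset N$ be the set of labels of loops at $z_0$ in $Z_1$ of length at most $7$, and put $N_0=\langle S\rangle$. The label of a loop of length $\ell$ at $z_0$ in $Z_1$ is a product of at most $\ell$ elements of $S$. By Lemma~\ref{lem:push}:
\begin{equation}\label{eq:loops}
\begin{minipage}{0.85\textwidth}
if $\sigma$ is small and contains $1$, then the label of a loop of length $\ell$ at $z_0$ in $Z_\sigma$ is a product of at most $84^{256}\ell$ elements of $S$.
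\end{minipage}
\end{equation}

For $x\in X$, let $\tilde x$ be the label of a path of length at most $4$ from $z_0$ to $xz_0$ in $Z_{\{1,x\}}$. Then $\phi(\tilde x)=x$, so $\phi$ is surjective. For $\nu\in S$, the element $\tilde x^{\pm1}\nu\tilde x^{\mp1}$ labels a loop of length at most $15$ in $Z_{\{1,x^{\pm1}\}}$. Hence $\tilde x$ normalizes $N_0$, and
\begin{equation}\label{eq:conj}
|\tilde x\nu\tilde x^{-1}|_S\le\Lambda|\nu|_S\qquad(\nu\in N_0).
\end{equation}

We next show that $N_0=N$. Consider a path from $z_0$ to $\phi(g)z_0$ with label $g\in K$. At each of its points, lying in $Z_q$ say, insert a path in $Z_q$ to $qz_0$ and back. This writes $g$ as a product of elements, each labeling a path from $z_0$ to $xz_0$ in $Z_{\{1,x\}}$ for some $x\in X$. By \eqref{eq:loops}, such an element lies in $N_0\tilde x$. So $K$ is generated by $S$ and the elements $\tilde x$, and $N_0$ is normal in $K$. If $xx'=x''$ in $X$, then $\tilde x\tilde x'(\tilde x'')^{-1}$ labels a loop over the small set $\{1,x,x''\}$, and so lies in $N_0$. Thus $x\mapsto\tilde xN_0$ defines an inverse to the map $K/N_0\to Q$, and $N_0=N$.

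It remains to define the norm. If $u$ is a word in $Y^{\pm1}$ of length at most $R$, then $\tilde u=\nu_u\tilde x$ for some $x\in X$ and $\nu_u\in N$. There are finitely many such $u$, so $|\nu_u|_S\le c$ for some $c$. By \eqref{eq:conj}, conjugation by $\tilde u$ multiplies the quantity $|\nu|_S+2c$ by at most $\Lambda$. Cutting an arbitrary word $u$ into blocks of length at most $R$, we get
\[|\tilde u\nu\tilde u^{-1}|_S\le\Lambda^{\lceil|u|/R\rceil}(|\nu|_S+2c)\le\Lambda(1+2c)\,\mu^{|u|}\,|\nu|_S\qquad(\nu\ne1).\]
Therefore $\|\nu\|=\sup_u\mu^{-|u|}|\tilde u\nu\tilde u^{-1}|_S$ has the required properties.
\end{proof}

\section{Distortion of preimages}\label{sec:exact}

Let $G$ be a hyperbolic group with finite generating set $Y$. By \cite[III.$\Gamma$.2.6]{BH}, there is $r\ge1$ such that every non-empty word representing $1$ has a subword of length at most $r$ that is equal in $G$ to a shorter word. Choose $\mu>1$ with
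\[\mu^{2r}\le1+\frac1{2r},\]
and let $1\to N\to K\to G\to1$ be given by Theorem~\ref{thm:rips} for this $\mu$.

A word of length $\ell$ has $\ell+1$ \emph{gaps}, counting its two ends. The next lemma says that a relation of $G$ lifts to a relation of $K$ after a correction of linear size.

\begin{lemma}\label{lem:dehn}
There is a constant $B$ with the following property. Let $y_1\cdots y_\ell$ be a word in $Y^{\pm1}$ that represents $1$ in $G$, with positive weights $\pi_0,\dots,\pi_\ell$ assigned to its gaps. Then there are $\nu_0,\dots,\nu_\ell\in N$ with
\[\nu_0\,\tilde y_1\,\nu_1\cdots\tilde y_\ell\,\nu_\ell=1\qquad\text{and}\qquad\sum_i\pi_i\|\nu_i\|\le B\sum_i\pi_i .\]
\end{lemma}
\begin{proof}
Let $B$ be twice the maximum of $\|\tilde u_1^{-1}\tilde u'\tilde u_2^{-1}\|$ over all words $u_1,u_2,u'$ of length at most $r$ with $u_1u_2=u'$ in $G$. We induct on $\ell$. If $\ell=0$, take $\nu_0=1$.

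Otherwise, choose a subword $u$ of length $k\le r$ that equals a shorter word $u'$. Let $\pi$ be the least weight of the $k+1$ gaps of $u$, and write $u=u_1u_2$ by cutting at a gap of weight $\pi$. Replace $u$ by $u'$, give each of the at most $k$ gaps of $u'$ the weight $\mu^{2r}\pi$, and keep all other weights. The total weight drops by at least
\[(k+1)\pi-k\mu^{2r}\pi\ge\pi/2 .\]

Apply the inductive hypothesis to the new word. Let $\nu'_0,\nu'_1,\dots$ be the elements it inserts in the gaps of $u'$, and let $p_j$ be the prefix of $u'$ of length $j$. With these insertions, $\tilde u'$ becomes $\tilde u_1\nu\tilde u_2$, where
\[\nu=\Big(\prod_j\tilde u_1^{-1}\tilde p_j\,\nu'_j\,\tilde p_j^{-1}\tilde u_1\Big)\cdot\tilde u_1^{-1}\tilde u'\tilde u_2^{-1}.\]
The conjugating words have length at most $2r$, so
\[\pi\|\nu\|\le\sum_j\mu^{2r}\pi\|\nu'_j\|+B\pi/2 .\]
In the original word, insert $\nu$ between $u_1$ and $u_2$, insert $1$ in the other gaps of $u$, and keep all other insertions. The product is still $1$. The weighted sum is at most $B(\sum_i\pi_i-\pi/2)+B\pi/2$, as required.
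\end{proof}

\begin{thm}\label{thm:distortion}
Let $H<G$ be finitely generated and put $\overline H=\phi^{-1}(H)$. Then
\[\Dist_{\overline H}^K(n)\preceq\Dist_H^G(n)+2^n .\]
\end{thm}
\begin{proof}
Choose a finite symmetric generating set $T$ of $H$, with each element written as a word of length at most $c$ in $Y^{\pm1}$. We generate $K$ by $S$ and the elements $\tilde y$, and we generate $\overline H$ by $S$ and the elements $\tilde t$, $t\in T$.

Let $g\in\overline H$ with $|g|_K\le n$. Moving the letters of $S$ to the left in a shortest word for $g^{-1}$, we write
\[g^{-1}=\nu\tilde v,\qquad |v|\le n,\qquad\|\nu\|\le Cn\mu^n .\]
Write $\phi(g)=t_1\cdots t_L$ with $t_i\in T$ and $L\le\Dist_H^G(n)$. Then $w=t_1\cdots t_L$ is a word in $Y^{\pm1}$ of length at most $cL$, and $wv$ represents $1$. Apply Lemma~\ref{lem:dehn} to $wv$, giving weight $1$ to the gaps of $w$ and weight $\mu^n$ to the remaining $|v|$ gaps. The resulting weighted sum is at most
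\[E=B(cL+1+n\mu^n).\]

Let $\omega$ be the element obtained from $\tilde w$ by making its insertions. Each of these can be moved to an end of the block $\tilde t_i$ containing it, which multiplies its norm by at most $\mu^c$. So $\omega\in\overline H$ and $|\omega|_{\overline H}\le L+\mu^cE$. Moving the remaining insertions to the left of $\tilde v$ multiplies their norms by at most $\mu^n$, which is their weight. Hence $\omega\nu'\tilde v=1$ for some $\nu'\in N$ with $\|\nu'\|\le E$.

It follows that $g=\omega\nu'\nu^{-1}$, and so $|g|_{\overline H}\le C(L+n\mu^n+1)$.
\end{proof}

We can now deduce part (1) of the Main Theorem.

\begin{cor}\label{cor:exact}
Let $G$ be a hyperbolic group or a RACG. There are infinitely many $2$-dimensional hyperbolic RACGs $W_\Delta$, with $\phi\colon K\to G$ as in Theorem~\ref{thm:rips}, such that the following holds for every finitely generated, non-quasiconvex $H<G$. The subgroup $\overline H=\phi^{-1}(H)$ is finitely generated, torsion-free and non-quasiconvex. It is not normal if $H$ is not, and $\Dist_H^G\preceq\Dist_{\overline H}^{W_\Delta}$. If $G$ is hyperbolic, then $\Dist_{\overline H}^{W_\Delta}\simeq\Dist_H^G$.
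\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:rips} to $G$, choosing $\mu$ as above if $G$ is hyperbolic. The statements about finite generation, torsion and normality are immediate. As $K$ has finite index, quasiconvexity and distortion may be measured in $K$. The subgroup $H$ has infinite index, so $\overline H$ is not quasiconvex by Lemma~\ref{lem:normal}.

Each $h\in H$ has a lift $g$ with $|g|_K\le|h|_G$, and $|h|_H\le C|g|_{\overline H}$. This gives the lower bound. If $G$ is hyperbolic, then $2^n\preceq\Dist_H^G(n)$ by Lemma~\ref{lem:gap}, and Theorem~\ref{thm:distortion} gives the upper bound.
\end{proof}

\section{A single ambient group}\label{sec:universal}

Throughout this section, $\Delta$ is a $K_{3,3}$-partite graph without $4$-cycles, such as the graph of Example~\ref{ex:84}. The group $W_\Delta$ is then $2$-dimensional and hyperbolic. Denote the parts of $\Delta$ by $A_1,A_2,A_3$ and $B_1,B_2,B_3$. Put
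\[U=\langle s_1,s_2,s_3\mid s_1^2,s_2^2,s_3^2\rangle,\]
and let $\psi\colon W_\Delta\to U\times U$ send $A_i$ to $(s_i,1)$ and $B_j$ to $(1,s_j)$. As $\psi$ is injective on clique subgroups, its kernel is torsion-free. The kernel is non-trivial, since $\Delta\ne K_{3,3}$.

\begin{lemma}\label{lem:diagonal}
The subgroup $D=\psi^{-1}\{(u,u):u\in U\}$ is finitely generated, and $\Dist_D^{W_\Delta}(n)\preceq2^n$.
\end{lemma}
\begin{proof}
If $\psi(g)=(u,v)$, define the \emph{height} of $g$ to be $|u^{-1}v|_U$. Thus $D$ is the set of elements of height $0$, and right multiplication by a generator changes height by exactly one. Suppose that $g$ has height $d\ge2$, and that the reduced word for $u^{-1}v$ begins with $s_i$ and ends with $s_j$. The generators that lower the height of $g$ are exactly those in $A_i\cup B_j$. Moreover, $gab$ has height $d-2$ for $a\in A_i$ and $b\in B_j$.

Take a path in $W_\Delta$ from $1$ to an element of $D$, and suppose that its maximal height is $d\ge2$. Since $A_i\cup B_j$ induces a connected graph, Lemma~\ref{lem:detour} replaces each passage through a point of height $d$ by a path through heights $d-1$ and $d-2$. This lowers the maximal height and multiplies the length by at most $m=|V(\Delta)|$.

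So a path of length $n$ is homotopic to one of length at most $nm^n$ whose heights alternate between $0$ and $1$. The label of this path is a product of elements of $D$ of length at most $2$.
\end{proof}

Let $Q=\langle X\mid\mathcal R\rangle$ be a finite presentation with $|X|\ge2$. Identify the free group $F=F(X)$ with a finite-index subgroup of $U$, and put
\[M=\{(u,v)\in F\times F : u=v\text{ in }Q\},\qquad\widehat M=\psi^{-1}(M).\]
The group $M$ is generated by the elements $(x,x)$, $x\in X$, and $(\varrho,1)$, $\varrho\in\mathcal R$. The preimage $D_F$ of the diagonal of $F\times F$ has finite index in $D$. So $\widehat M$ is finitely generated, and by Lemma~\ref{lem:diagonal},
\begin{equation}\label{eq:cheap}
|g|_{\widehat M}\le C^{|g|}\qquad(g\in D_F),
\end{equation}
where $|g|$ denotes length in $W_\Delta$. The group $\widehat M$ is torsion-free, because $M$ and $\ker\psi$ are. It is not normal if $Q$ is non-abelian. It has finite index if and only if $Q$ is finite. By Lemma~\ref{lem:normal},
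\begin{equation}\label{eq:qc}
\widehat M\text{ is quasiconvex if and only if $Q$ is finite.}
\end{equation}

For $w\in F$ trivial in $Q$, let $\hat w$ be a shortest element of $\psi^{-1}(w,1)$, and put $\cost(w)=|\hat w|_{\widehat M}$. Note that $|\hat w|\le C|w|$. If $g\in\widehat M$ and $\psi(g)=(u,v)$, then $g\in\hat wD_F$ for $w=uv^{-1}$. So \eqref{eq:cheap} gives
\begin{equation}\label{eq:reduce}
\Dist_{\widehat M}^{W_\Delta}(n)\le\max_{|w|\le Cn}\cost(w)+C^n .
\end{equation}

\begin{lemma}\label{lem:cost}
Suppose that $w=\prod_{i=1}^mx_iw_i^{\pm1}x_i^{-1}$ in $F$, where each $w_i$ is trivial in $Q$. If all the $x_i$, all the $w_i$ and all partial products have length at most $s$, then
\[\cost(w)\le\sum_i\cost(w_i)+mC^s .\]
\end{lemma}
\begin{proof}
Let $p_i$ be the $i$th partial product, and let $d\in D_F$ be a shortest lift of $(x_i,x_i)$. Then $\hat p_i=\hat p_{i-1}\,d\,\hat w_i^{\pm1}d'$ for some $d'$ with $\psi(d')=(x_i,x_i)^{-1}$. Both $d$ and $d'$ lie in $D_F$ and have length at most $Cs$. Now apply \eqref{eq:cheap}.
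\end{proof}

The following theorem, applied to Example~\ref{ex:84}, is part (2) of the Main Theorem.

\begin{thm}\label{thm:universal}
Let $G$ be a hyperbolic group or a RACG, and let $H<G$ be finitely generated and non-quasiconvex. Then $W_\Delta$ has a finitely generated, torsion-free, non-normal, non-quasiconvex subgroup $\widehat H$ whose membership problem is Turing equivalent to that of $H$, and which satisfies
\[\Dist_H^G\preceq\Dist_{\widehat H}^{W_\Delta}\preceq2^{C\Dist_H^G}.\]
If $G$ is hyperbolic, then $\Dist_{\widehat H}^{W_\Delta}\preceq(\Dist_H^G)^C$.
\end{thm}
\begin{proof}
Fix a finite presentation $\langle Y\mid\mathcal R_0\rangle$ of $G$ and a finite symmetric generating set $T$ of $H$. For $h\in G$, choose a geodesic word $w_h$ and put $\kappa_h=kw_hk^{-1}w_h^{-1}$, where $k$ is a new letter. As in \cite[III.$\Gamma$.6.20]{BH}, we consider the HNN extension
\[Q=\langle\,Y,k\mid\mathcal R_0,\ \kappa_t\ (t\in T)\,\rangle .\]
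Let $\widehat H$ be the corresponding subgroup $\widehat M$. Since $Q$ is infinite and non-abelian, $\widehat H$ is non-quasiconvex and non-normal. It is also finitely generated and torsion-free.

Membership in $\widehat H$ is equivalent to the word problem of $Q$. By Britton's lemma, this word problem reduces to membership in $H$. Conversely, $h\in H$ if and only if $\kappa_h=1$ in $Q$.

\smallskip\noindent
\textbf{The lower bound.} Let $h\in H$. If $(u,v)$ is a product of $L$ generators of $M$, then $uv^{-1}$ is a product of at most $L$ conjugates of relators and their inverses. So $\kappa_h$ has a van Kampen diagram of area at most $C\cost(\kappa_h)$. In this diagram, the two boundary edges labeled $k$ are joined by a corridor whose side spells a word in $T$ representing $h$. Hence $|h|_H\le C\cost(\kappa_h)$. As $|\hat\kappa_h|\le C|h|_G+C$, the lower bound follows.

\smallskip\noindent
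\textbf{The upper bounds.} First, let $w$ be a word of length $n$ in $Y^{\pm1}$ that is trivial in $G$. It can be reduced to the empty word in $O(n^2)$ steps, each replacing a subword of bounded length by an equal word that is no longer. This is Dehn's algorithm if $G$ is hyperbolic, and was recalled in Section~\ref{sec:background} if $G$ is a RACG. By Lemma~\ref{lem:cost},
\begin{equation}\label{eq:null}
\cost(w)\le C^n .
\end{equation}

Next, suppose that $h=h_1h_2$ in $H$, where all three elements have length at most $s$ in $G$. The word $e=w_hw_{h_2}^{-1}w_{h_1}^{-1}$ is trivial in $G$, and in $F$ we have
\[\kappa_h=(kek^{-1})\cdot\kappa_{h_1}\cdot(w_{h_1}\kappa_{h_2}w_{h_1}^{-1})\cdot e^{-1}.\]
By Lemma~\ref{lem:cost} and \eqref{eq:null}, $\cost(\kappa_h)\le\cost(\kappa_{h_1})+\cost(\kappa_{h_2})+C^s$. Therefore, if $h$ is a product of $L\ge1$ elements of $T$ with a bracketing of width at most $s$, where $s\ge1$, then $\cost(\kappa_h)\le LC^s$. We can always take $s\le CL$. If $G$ is hyperbolic, Lemma~\ref{lem:bracket} allows $s\le C(|h|_G+\log L+1)$. So for $1\ne h\in H$,
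\begin{equation}\label{eq:kappa}
\cost(\kappa_h)\le
\begin{cases}
C^{|h|_H}&\text{in general,}\\
C^{|h|_G}\,|h|_H^{\,C}&\text{if $G$ is hyperbolic.}
\end{cases}
\end{equation}

Finally, let $w$ be any word of length $n$ that is trivial in $Q$. If $w$ involves $k$, then by Britton's lemma it has a subword $k^{\pm1}uk^{\mp1}$, where $u$ is a word in $Y^{\pm1}$ representing some $h\in H$. Deleting these two letters $k$ multiplies $w$ on the left by a conjugate of $(kuk^{-1}u^{-1})^{\pm1}$, with conjugator of length at most $n$. Moreover,
\[kuk^{-1}u^{-1}=(kek^{-1})\,\kappa_h\,e^{-1},\qquad\text{where }e=uw_h^{-1}\text{ is trivial in }G.\]
After at most $n$ such deletions we reach a word that is trivial in $G$. By Lemma~\ref{lem:cost} and \eqref{eq:null},
\[\cost(w)\le n\max\{\cost(\kappa_h): h\in H,\ |h|_G\le n\}+C^n .\]

Combine this with \eqref{eq:reduce} and \eqref{eq:kappa}. The factors $C^n$ can be absorbed, because $\Dist_H^G$ is at least linear in general, as $H$ is infinite, and at least exponential when $G$ is hyperbolic, by Lemma~\ref{lem:gap}. This gives both upper bounds.
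\end{proof}

\begin{cor}\label{cor:regular}
Let $f$ be the distortion function of a non-quasiconvex, finitely generated subgroup of a hyperbolic group. If $f^2\preceq f$, then $W_\Delta$ has a finitely generated subgroup with distortion $\simeq f$. In particular, this holds for the functions $\exp^k(n^{p/q})$ of \cite{DR1} and $2^{T(n)^3}$ of \cite{DR2}.
\end{cor}
\begin{proof}
Iterating the hypothesis gives $f^C\preceq f$ for every $C$, so Theorem~\ref{thm:universal} applies. The listed functions satisfy $f(n)^2\le f(2n)$ for large $n$.
\end{proof}

\begin{cor}\label{cor:decision}
The group $W_\Delta$ has a finitely generated subgroup with unsolvable membership problem. Furthermore, no algorithm decides whether a given finite subset of $W_\Delta$ generates a quasiconvex subgroup.
\end{cor}
\begin{proof}
For the first statement, take $\widehat M$ for a group $Q$ with unsolvable word problem. For the second, the proof of Lemma~\ref{lem:diagonal} gives explicit generators of $D$. The Reidemeister--Schreier process then computes generators of $D_F$, and hence of $\widehat M$, from a presentation of $Q$. Finiteness of $Q$ is undecidable by the Adian--Rabin theorem \cite[Theorem~IV.4.1]{LS}, so the claim follows from \eqref{eq:qc}.
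\end{proof}

We end by showing that density alone is enough for these conclusions.

\begin{cor}\label{cor:dense}
There is a constant $C_0$ with the following property. If $\Theta$ is a bipartite graph without $4$-cycles that has $n\ge2$ vertices and at least $C_0\,n\log n$ edges, then Theorem~\ref{thm:universal} and Corollaries~\ref{cor:regular} and~\ref{cor:decision} hold for $W_\Theta$.
\end{cor}
\begin{proof}
We use two results on vertex connectivity. By Mader's theorem \cite{Mader}, a graph of average degree at least $4k$ has a $k$-connected subgraph, which we may take to be induced. By \cite{CGGHK}, there is a constant $\beta$ such that, if each vertex of a $k$-connected graph on $m$ vertices is kept independently with probability $p$, and $kp^2\ge\beta\log m$, then the kept vertices induce a connected graph with probability tending to $1$ as $m\to\infty$.

For large $C_0$, the graph $\Theta$ therefore has an induced $k$-connected subgraph $\Delta$ on $m$ vertices, where $k\ge9\beta\log m$ and $m>k$ is as large as we like. Assign each vertex on one side of $\Delta$ to one of $A_1,A_2,A_3$, and each vertex on the other side to one of $B_1,B_2,B_3$, uniformly and independently. Each set $A_i\cup B_j$ is then a random sample with $p=1/3$. With positive probability, all six parts are non-empty and all nine of these sets induce connected graphs. So $\Delta$ is $K_{3,3}$-partite.

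Since $W_\Delta$ is a retract of the hyperbolic group $W_\Theta$, its subgroups have the same distortion, and equivalent membership problems, in both groups. The conclusions for $W_\Theta$ follow from those for $W_\Delta$.
\end{proof}

\end{document}
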